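\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\title[Linear amenability]{Linear amenability for spaces of functions vanishing at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\stated}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lfin}{\ell^{<\infty}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
A module over a group $G$ is called amenable if it contains
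finite-dimensional subspaces which coincide with any given finite number of
their translates up to an arbitrarily small fraction of the dimension. Gromov
asked whether a group must be amenable if the module $c_0(G)$ of functions
vanishing at infinity is amenable.

We show that the answer is negative. The module $c_0(G)$ is amenable for free
groups and for all groups that virtually embed in a right-angled Coxeter group.
In contrast, for every finite $p$ the module $\ell^p(G)$ is amenable only if
$G$ is. For a free group of rank $k$ we find the isoperimetric constant of
$\ell^p(G)$ up to the factor $1-1/(2k)$ for all $p$, and exactly in a range of
exponents.
\end{abstract}

\maketitle

\section{Introduction}

1. Let $G$ be a discrete group and $\K$ be the field $\R$ or $\C$. If $G$ acts
on a set $X$, then it acts on functions $X\to\K$ by $(gf)(x)=f(g^{-1}x)$.
Ordering functions by their decay, we get a chain of $G$-modules:

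(1) the space $\K X$ of finitely supported functions,

(2) the spaces $\ell^p(X)$ with $1\le p\le 2$,

(3) the spaces $\ell^p(X)$ with $2<p<\infty$,

(4) the space $c_0(X)$ of functions tending to zero at infinity.

We study how far along this chain the dimensions of subspaces detect the
amenability of $X$. For a non-zero finite-dimensional subspace $F$ of a
$G$-module and $g\in G$ put
$$
\delta(F,g)=1-\frac{\dim (F\cap gF)}{\dim F}=\frac{\dim((F+gF)/F)}{\dim F}.
$$

\begin{definition}
A $G$-module is {\it amenable} if for every finite set $S\subset G$ and every
$\varepsilon>0$ it contains a non-zero finite-dimensional subspace $F$ such
that $\delta(F,s)<\varepsilon$ for all $s\in S$.
\end{definition}

This notion is studied in \cite{El,B1,Gr}. It is purely algebraic: a translate
of a function has to lie in $F$, and it is not enough that it be close to $F$.

\begin{remark}
We have $\delta(F,g^{-1})=\delta(F,g)$ and
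$\delta(F,gh)\le\delta(F,g)+\delta(F,h)$. So for a finitely generated group it
suffices to consider one finite generating set $S$.
\end{remark}

\begin{example}
Suppose that the $G$-set $X$ is amenable, i.e., for all finite $S\subset G$ and
$\varepsilon>0$ there is a finite non-empty $Y\subset X$ with
$|Y\cap sY|>(1-\varepsilon)|Y|$ for $s\in S$. Taking for $F$ the space of
functions supported in $Y$, we see that all the modules (1)--(4) are amenable.
\end{example}

For the module (1) the converse is a theorem of Bartholdi, valid over any
field. The case of $\C G$ was treated earlier by Elek \cite{El}; see also
\cite[Sec.~2]{Gr}.

\stated{Theorem \cite{B1}}{The module $\K X$ is amenable if and only if the
$G$-set $X$ is amenable.}

The converse is also known for the modules (2). The orthogonal projection onto
an almost invariant subspace of $\ell^2(X)$ almost commutes with the group,
and its diagonal is an almost invariant summable function on $X$ (compare
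\cite{Be}). This argument does not apply to functions that are not square
summable. The following question of Gromov is recorded as Problem~10.32 in the
survey \cite{B2}.

\medskip
\noindent{\bf Question.} Suppose that the real $G$-module $c_0(G)$ is
amenable. Must the group $G$ be amenable?
\medskip

2. We answer this question in the negative, and we show that the same question
for the modules (3) has an affirmative answer. We know of no earlier result
deciding either case.

Recall that a {\it right-angled Coxeter group} is given by finitely many
generators $s_1,\ldots,s_n$, the relations $s_i^2=1$, and the relations
$s_is_j=s_js_i$ for some of the pairs $i\ne j$.

\stated{Theorem 1}{Let $W$ be an infinite right-angled Coxeter group with
generators $s_1,\ldots,s_n$. For every integer $D\ge1$ there exist $p<\infty$
and a subspace $F\subset\ell^p(W)$ such that
$$
\dim F=\binom{D+n-1}{n-1},\qquad
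\delta(F,s_i)\le\frac{n-1}{D+n-1}\quad(1\le i\le n).
$$
In particular, $c_0(W)$ is amenable.}

Thus the non-amenable group $\Z/2*\Z/2*\Z/2$ is a counterexample. By passing to
subgroups and extensions we obtain many more.

\stated{Corollary 1}{If a subgroup of finite index in $G$ embeds in a
right-angled Coxeter group, then $c_0(G)$ is amenable. This holds for finitely
generated right-angled Artin groups, for finitely generated Coxeter groups,
and for hyperbolic groups acting properly and cocompactly on {\rm CAT(0)} cube
complexes.}

The proof of Theorem 1 starts from an orthogonal action of $W$ on forms of
degree $D$. We follow a geodesic in the Cayley graph, and at every wall we
project onto the forms divisible by the corresponding root. One projection
costs a small fraction of the dimension. On the other hand, no non-zero form
is divisible by $D+1$ non-proportional roots, and this forces exponential
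decay along all geodesics.

For free groups the same method gives the smallest possible boundary in every
dimension, just as intervals do in $\Z$.

\stated{Theorem 2}{Let $G$ be a free group with a finite non-empty basis and
$\K=\C$. For every $d\ge1$ there exist $p<\infty$ and a $d$-dimensional
subspace $F\subset\ell^p(G)$ such that $\dim(F\cap aF)=d-1$ for every element
$a$ of the basis.}

For a non-amenable group the exponent $p$ in these theorems has to grow with
the dimension. Given a finite non-empty set $S=S^{-1}\subset G$, put
$$
h(F)=\frac1{|S|}\sum_{s\in S}\delta(F,s),\qquad T=\frac1{|S|}\sum_{s\in S}s,
$$
and denote by $\|T\|_q$ the norm of $T$ on $\ell^q(X)$.

\stated{Theorem 3}{Let $X$ be any $G$-set.

\noindent{\rm(1)} If $2<p<\infty$, then $h(F)\ge1-\|T\|_{p/2}$ for every
non-zero finite-dimensional subspace $F\subset\ell^p(X)$.

\noindent{\rm(2)} If $1\le p<\infty$, then $\ell^p(X)$ is amenable if and only
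if $X$ is amenable.}

Here the orthogonal projection is replaced by the change of density of Lewis
\cite{Le}. It equips $F$ and $sF$ with different inner products, and we compare
them on $F\cap sF$.

The last theorem describes the passage from $\ell^p$ to $c_0$ for a free
group. Let $S$ consist of the elements of a basis and their inverses, and let
$h_p$ be the infimum of $h(F)$ over the non-zero finite-dimensional subspaces
of $\ell^p(G)$.

\stated{Theorem 4}{Let $G$ be free of rank $k\ge2$ and $b=2k-1$. For
$2\le p<\infty$ we have
$$
\Bigl(1-\frac1{2k}\Bigr)\bigl(1-b^{-2/p}\bigr)\le h_p\le 1-b^{-2/p}.
$$
The left inequality is an equality whenever $b^{1-2/p}\le 2k-3$. For
$1\le p\le2$ we have $h_p=1-1/k$.}

\section{Vector-valued functions}

It is easier to construct almost invariant spaces of functions with values in
a finite-dimensional space $V$. We first show that this is sufficient.

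\begin{lemma}
Let $G$ be infinite and $F$ be a non-zero finite-dimensional subspace of
$\ell^p(G,V)$ (resp. $c_0(G,V)$). Then $\ell^p(G)$ (resp. $c_0(G)$) contains a
subspace $F'$ such that $\dim F'=\dim F$ and $\delta(F',g)\le\delta(F,g)$ for
all $g\in G$.
\end{lemma}

\begin{proof}
Let $V=\K^m$. For $f=(f_1,\ldots,f_m)$ put $\|f\|=\max_{i,x}|f_i(x)|$. Since
$F$ is finite-dimensional, there is a finite set $B\subset G$ such that
$|f_i(x)|\le\|f\|/(2m)$ for all $f\in F$, all $i$, and all $x\notin B$. Since
$G$ is infinite, we can choose $x_1,\ldots,x_m$ for which the sets
$Bx_i^{-1}$ are pairwise disjoint. The map
$$
\phi(f)(x)=\sum_{i=1}^m f_i(xx_i)
$$
is $G$-equivariant and takes values in $\ell^p(G)$ (resp. $c_0(G)$).

Let $0\ne f\in F$ and $|f_i(y)|=\|f\|$. Then $y\in B$, and
$yx_i^{-1}x_j\notin B$ for $j\ne i$. Hence $|\phi(f)(yx_i^{-1})|\ge\|f\|/2$.
So $\phi$ is injective on $F$. The space $F'=\phi(F)$ has the required
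properties, because $F'\cap gF'\supseteq\phi(F\cap gF)$.
\end{proof}

\begin{remark}
Complexification of a real subspace preserves the numbers $\delta(F,g)$.
Conversely, a space of complex functions can be regarded as a real space of
$\R^2$-valued functions with the same $\delta(F,g)$, and Lemma 1 applies to it.
Therefore the amenability of $\ell^p(G)$ and of $c_0(G)$, and the numbers
$h_p$, do not depend on the choice of $\K$.
\end{remark}

Let $S=S^{-1}$ be a finite generating set of an infinite group $G$ and $|g|$ be
the word length. Suppose that $|gs|=|g|\pm1$ for all $g\in G$, $s\in S$. This
holds for the standard generators of free groups and of Coxeter groups.

\begin{definition}
A {\it multiplicative family} on a non-zero finite-dimensional inner product
space $V$ is a family of operators $A_g$, $g\in G$, such that $A_1=I$ and
$A_{gh}=A_gA_h$ whenever $|gh|=|g|+|h|$. For $s\in S$ we put
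$$
V_s=\{v\in V\ |\ A_{s^{-1}}A_sv=v\}.
$$
\end{definition}

Such families are familiar as a source of positive definite functions
\cite{Bo,BS}. We use them in a different way.

\begin{lemma}
Suppose that a multiplicative family satisfies
$\sum_{|g|=L}\|A_g\|^p<1$ for some $L\ge1$ and $1\le p<\infty$. Then there is a
subspace $F\subset\ell^p(G)$ such that
$$
\dim F=\dim V,\qquad \delta(F,s)\le1-\frac{\dim V_s}{\dim V}\quad(s\in S).
$$
In particular, if $\|A_g\|<1$ for all $g$ of length $L$, then such a subspace
exists for all sufficiently large $p$.
\end{lemma}

\begin{proof}
The numbers $\sigma_j=\sum_{|g|=j}\|A_g\|^p$ satisfy
$\sigma_{j+L}\le\sigma_j\sigma_L$, so $\sum_j\sigma_j<\infty$. Hence for
$v\in V$ the function
$$
f_v(x)=A_{x^{-1}}v
$$
belongs to $\ell^p(G,V)$. The map $v\mapsto f_v$ is injective, as $f_v(1)=v$.
Denote its image by $E$.

We claim that $sf_v=f_{A_sv}$ for $v\in V_s$. Evaluating both sides at
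$x=g^{-1}$, we have to check that $A_{gs}v=A_gA_sv$. This is clear if
$|gs|=|g|+1$. If $|gs|=|g|-1$, then $A_g=A_{gs}A_{s^{-1}}$, and therefore
$A_gA_sv=A_{gs}A_{s^{-1}}A_sv=A_{gs}v$.

Thus $\dim(E\cap sE)\ge\dim V_s$, and it remains to apply Lemma 1.
\end{proof}

\section{Right-angled Coxeter groups}

We need a faithful orthogonal representation in which the generators act by
reflections. The idea of obtaining it by deforming the geometric representation
is due to Agol; see \cite{Do} for a variant. We include the short proof.

\begin{lemma}
A right-angled Coxeter group $W$ has a faithful orthogonal representation in
the Euclidean space $\R^n$ in which each $s_i$ is the reflection along a unit
vector $\alpha_i$, and $\alpha_i\perp\alpha_j$ for each defining relation
$s_is_j=s_js_i$.
\end{lemma}

\begin{proof}
Take a real space with a basis $\alpha_1,\ldots,\alpha_n$. For $t\in\R$ define
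a symmetric bilinear form by $B_t(\alpha_i,\alpha_i)=1$,
$B_t(\alpha_i,\alpha_j)=0$ for the pairs occurring in the commutation
relations, and $B_t(\alpha_i,\alpha_j)=-t$ for the other pairs. The formula
$$
\pi_t(s_i)v=v-2B_t(\alpha_i,v)\alpha_i
$$
defines a representation of $W$ preserving $B_t$. For $t=1$ it is the geometric
representation, which is faithful \cite[Sec.~5.4]{Hu}. Hence for $g\ne1$ some
entry of $\pi_t(g)-I$ is a non-zero polynomial in $t$ with integer
coefficients, and $\pi_t$ is faithful for every transcendental $t$. If
moreover $0<t<1/n$, then $B_t$ is positive definite by diagonal dominance.
\end{proof}

Let $E$ be a finite-dimensional inner product space. We equip the space
$\Sym^DE$ of forms of degree $D$ with the inner product induced from
$E^{\otimes D}$. The monomials in any orthonormal basis of $E$ are pairwise
orthogonal. An isometry $g$ of $E$ induces an isometry $U_g$ of $\Sym^DE$. For
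$0\ne\alpha\in E$ let $P_\alpha$ be the orthogonal projection onto the subspace
of forms divisible by $\alpha$. Then
\begin{equation}\label{conj}
U_gP_\alpha U_g^{-1}=P_{g\alpha}.
\end{equation}

\begin{lemma}
If among non-zero vectors $\beta_1,\ldots,\beta_L\in E$ there are $D+1$
pairwise non-proportional ones, then $\|P_{\beta_L}\cdots P_{\beta_1}\|<1$.
\end{lemma}

\begin{proof}
Otherwise the product preserves the norm of some $v\ne0$. An orthogonal
projection preserves the norm of a vector only if it fixes this vector. Hence
$P_{\beta_j}v=v$ for all $j$. So the form $v$ of degree $D$ has $D+1$ pairwise
non-proportional linear factors, which is impossible.
\end{proof}

\begin{theorem}
Let $W$ be an infinite right-angled Coxeter group with generators
$s_1,\ldots,s_n$. For every integer $D\ge1$ there exist $p<\infty$ and a
subspace $F\subset\ell^p(W)$ such that
$$
\dim F=\binom{D+n-1}{n-1},\qquad
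\delta(F,s_i)\le\frac{n-1}{D+n-1}\quad(1\le i\le n).
$$
In particular, $c_0(W)$ is amenable.
\end{theorem}

\begin{proof}
It suffices to treat $\K=\R$. Let $W$ act on $\R^n$ as in Lemma 3 and put
$$
V=\Sym^D\R^n,\qquad A_{s_i}=U_{s_i}P_{\alpha_i}.
$$

(1) Let $s_is_j=s_js_i$ be a defining relation. Extend $\alpha_i,\alpha_j$ to an
orthonormal basis of $\R^n$. The operators $U_{s_i}$, $U_{s_j}$,
$P_{\alpha_i}$, $P_{\alpha_j}$ are all diagonal in the corresponding monomial
basis of $V$. Hence $A_{s_i}$ and $A_{s_j}$ commute. By a theorem of Tits
\cite[Th.~3.4.2]{Da}, any two reduced words for an element of $W$ are connected
by a sequence of applications of the commutation relations. So we can define
$A_g=A_{t_L}\cdots A_{t_1}$ for a reduced word $g=t_L\cdots t_1$, and we get a
multiplicative family.

(2) By \eqref{conj}, the operator $U_{s_i}$ commutes with $P_{\alpha_i}$.
Therefore $A_{s_i}^2=P_{\alpha_i}$ and $V_{s_i}=\alpha_i\Sym^{D-1}\R^n$. This
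gives
$$
\frac{\dim V_{s_i}}{\dim V}=\frac{D}{D+n-1}.
$$

(3) Let $g=t_L\cdots t_1$ be a reduced word of length $L=D+1$, where
$t_j=s_{i_j}$. Put $\beta_j=t_1\cdots t_{j-1}\alpha_{i_j}$. Formula
\eqref{conj} yields
$$
A_g=U_gP_{\beta_L}\cdots P_{\beta_1}.
$$
The element $r_j=t_1\cdots t_{j-1}t_jt_{j-1}\cdots t_1$ acts as the reflection
along $\beta_j$. These elements are distinct. Indeed, $r_i=r_j$ with $i<j$ would
give $t_it_{i+1}\cdots t_j=t_{i+1}\cdots t_{j-1}$, and the word would not be
reduced. As the representation is faithful, the vectors $\beta_j$ are pairwise
non-proportional. By Lemma 4, $\|A_g\|<1$.

Now Lemma 2 provides the subspace $F$. Letting $D\to\infty$ and using Remark~1,
we conclude that $c_0(W)$ is amenable.
\end{proof}

For a free group we can use binary forms, with one orbit in place of the set of
roots.

\begin{theorem}
Let $G$ be a free group with a finite non-empty basis and $\K=\C$. For every
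$d\ge1$ there exist $p<\infty$ and a $d$-dimensional subspace
$F\subset\ell^p(G)$ such that $\dim(F\cap aF)=d-1$ for every element $a$ of the
basis.
\end{theorem}

\begin{proof}
(1) The group $G$ embeds in $SO(3)$ by the classical theorem of Hausdorff, and
this embedding lifts to $SU(2)$. Every $g\ne1$ is then a non-scalar matrix and
preserves only two lines in $\C^2$. Since $G$ is countable, there is a vector
$\xi\ne0$ such that the vectors $g\xi$, $g\in G$, are pairwise
non-proportional.

Let $V=\Sym^{d-1}\C^2$. For an element $a$ of the basis put
$$
A_a=U_aP_\xi,\qquad A_{a^{-1}}=P_\xi U_a^{-1}=U_{a^{-1}}P_{a\xi},
$$
and extend this to a multiplicative family by means of reduced words. We have
$A_{a^{-1}}A_a=P_\xi$, so $\dim V_a=d-1$.

(2) Let $g=t_L\cdots t_1$ be reduced, where $L=2d$, and put $g_j=t_j\cdots t_1$,
$g_0=1$. By \eqref{conj}, $A_g=U_gP_{\beta_L}\cdots P_{\beta_1}$, where
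$\beta_j=g_{j-1}^{-1}\xi$ if $t_j$ belongs to the basis, and
$\beta_j=g_j^{-1}\xi$ otherwise. The elements $g_0,\ldots,g_L$ are distinct.
Hence a line contains $\beta_j$ for at most two values of $j$, and at least $d$
different lines occur. By Lemma 4, $\|A_g\|<1$. Lemma 2 gives a $d$-dimensional
space $F\subset\ell^p(G)$ with $\dim(F\cap aF)\ge d-1$.

(3) Suppose that $aF=F$. Then $a$ has an eigenfunction $f\in F$. The eigenvalue
has modulus one, so $|f|$ is constant on the orbits of $a$. These orbits are
infinite, which contradicts $0\ne f\in c_0(G)$.
\end{proof}

\section{Subgroups and extensions}

Put $\lfin(G)=\bigcup_{p<\infty}\ell^p(G)$. This is a submodule of $c_0(G)$,
and Theorem 1 shows that it is amenable for a right-angled Coxeter group. (For
a finite group this is obvious.)

\begin{proposition}
Let $H$ be a subgroup of $G$.

\noindent{\rm(1)} If $\lfin(G)$ is amenable, then $\lfin(H)$ is amenable.

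\noindent{\rm(2)} If $\lfin(H)$ is amenable and the $G$-set $G/H$ is amenable,
then $\lfin(G)$ is amenable.

\noindent The same statements hold for $c_0$.
\end{proposition}

\begin{proof}
The proof is the same for both kinds of modules.

(1) We may assume that $H$ is infinite. Given a finite-dimensional space $F$ of
functions on $G$, choose $x_1,\ldots,x_m\in G$ such that no non-zero element of
$F$ vanishes at all these points. Send a function $f$ on $G$ to the function
$y\mapsto(f(yx_1),\ldots,f(yx_m))$ on $H$. This map is $H$-equivariant and
injective on $F$, and it preserves the decay conditions. So it does not
increase $\delta(F,y)$ for $y\in H$. Now apply Lemma 1.

(2) Fix a finite set $S\subset G$ and $0<\varepsilon<1$. Choose a finite
non-empty set $Y\subset G/H$ such that $|Y\cap s^{-1}Y|>(1-\varepsilon)|Y|$ for
$s\in S$, and choose representatives $t_y\in G$ of the cosets $y\in Y$. For
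$y\in Y\cap s^{-1}Y$ write $st_y=t_{sy}c(s,y)$ with $c(s,y)\in H$. There is a
subspace $E$ of the given $H$-module such that $\delta(E,c(s,y))<\varepsilon$
for all these finitely many elements. Extend the functions from $E$ by zero to
$G$ and put $F=\bigoplus_{y\in Y}t_yE$. The sum is direct since the summands
are supported on different cosets. We have
$$
F\cap sF\supseteq\bigoplus_{y\in Y\cap s^{-1}Y}t_{sy}\bigl(E\cap c(s,y)E\bigr),
$$
and hence $\delta(F,s)\le1-(1-\varepsilon)^2<2\varepsilon$.
\end{proof}

\begin{corollary}
If a subgroup of finite index in $G$ embeds in a right-angled Coxeter group,
then $c_0(G)$ is amenable. This holds for finitely generated right-angled Artin
groups, for finitely generated Coxeter groups, and for hyperbolic groups acting
properly and cocompactly on {\rm CAT(0)} cube complexes.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem 1 and Proposition 1. The required
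embeddings are given by \cite{DJ} for right-angled Artin groups, by \cite{HW2}
for Coxeter groups, and by \cite{Ag} together with \cite{HW1} for hyperbolic
groups.
\end{proof}

\section{The case of a fixed exponent}

In this section $X$ is an arbitrary $G$-set. For non-negative functions on $X$
we write $\la u,v\ra=\sum_xu(x)v(x)$. The next lemma is due to Lewis
\cite{Le}; we recall its proof.

\begin{lemma}
Let $p=2q$ with $1<q<\infty$, and let $F\subset\ell^p(X)$ have finite dimension
$d\ge1$. There is a basis $f_1,\ldots,f_d$ of $F$ which is orthonormal for the
form
$$
Q(f)=\la |f|^2,w^{q-1}\ra,\qquad\text{where}\quad w=|f_1|^2+\ldots+|f_d|^2.
$$
\end{lemma}

\begin{proof}
Regard a tuple $\mathbf f\in F^d$ as a function from $X$ to the inner product
space $\K^d$. The expression $\sum_x\|\mathbf f(x)\|^p$ is the $p$-th power of a
norm on $F^d$. Hence it attains its minimum on the closed set of tuples having
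determinant one with respect to a fixed basis of $F$. Let $\mathbf f$ be a
minimum point.

If $H$ is a self-adjoint $d\times d$ matrix with zero trace, then the function
$t\mapsto\sum_x\|e^{tH}\mathbf f(x)\|^p$ has a minimum at $t=0$. We may
differentiate termwise, since for $|t|\le1$ the derivatives of the terms are
bounded by a constant multiple of $\|\mathbf f(x)\|^p$. We get $\Tr(H\Gamma)=0$,
where
$$
\Gamma=\sum_x\|\mathbf f(x)\|^{p-2}\,\mathbf f(x)\mathbf f(x)^*.
$$
Thus $\Gamma=cI$ with $c>0$, and $c^{-1/p}\mathbf f$ is the required basis.
\end{proof}

Note that $w\in\ell^q(X)$, so $Q$ is finite on the whole of $\ell^p(X)$ by
H\"older's inequality. Summing the equalities $Q(f_i)=1$, we obtain
\begin{equation}\label{mass}
\sum_xw(x)^q=d.
\end{equation}
The function $\sum_i|f_i|^2$ is the same for all $Q$-orthonormal bases of $F$.
Therefore any $Q$-orthonormal system $g_1,\ldots,g_e$ in $F$ satisfies
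\begin{equation}\label{bessel}
|g_1|^2+\ldots+|g_e|^2\le w.
\end{equation}

\begin{theorem}
Let $X$ be any $G$-set.

\noindent{\rm(1)} If $2<p<\infty$, then $h(F)\ge1-\|T\|_{p/2}$ for every
non-zero finite-dimensional subspace $F\subset\ell^p(X)$.

\noindent{\rm(2)} If $1\le p<\infty$, then $\ell^p(X)$ is amenable if and only
if $X$ is amenable.
\end{theorem}

\begin{proof}
(1) Let $q$, $d$, $w$, $Q$ be as in Lemma 5, and let $s\in S$. The function $sw$
and the form
$$
Q'(f)=Q(s^{-1}f)=\la|f|^2,(sw)^{q-1}\ra
$$
play the same role for the space $sF$. Both $Q$ and $Q'$ are positive definite
on $F\cap sF$. Choose a basis $g_1,\ldots,g_e$ of this intersection which is
orthonormal for $Q$ and orthogonal for $Q'$, and put $a_j=Q'(g_j)>0$. By
\eqref{bessel} for $F$ and for $sF$,
$$
\sum_j|g_j|^2\le w,\qquad\sum_ja_j^{-1}|g_j|^2\le sw.
$$
Pair the first inequality with $(sw)^{q-1}$ and the second one with $w^{q-1}$.
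This gives
$$
\sum_ja_j\le\la s^{-1}w,w^{q-1}\ra,\qquad
\sum_ja_j^{-1}\le\la sw,w^{q-1}\ra.
$$
Since $a_j+a_j^{-1}\ge2$, it follows that
$$
2\dim(F\cap sF)\le\la s^{-1}w+sw,\ w^{q-1}\ra.
$$
Now average over $S=S^{-1}$, and use H\"older's inequality and \eqref{mass}:
$$
d\,(1-h(F))\le\la Tw,w^{q-1}\ra\le\|T\|_q\,\|w\|_q^q=\|T\|_q\,d.
$$

(2) One implication is Example 1. Suppose that $X$ is not amenable. By Kesten's
criterion (see \cite{B2} for the version for $G$-sets), there is a finite
symmetric set $S$ for which $\rho=\|T\|_2<1$. Since $\|T\|_\infty\le1$, the
Riesz--Thorin theorem gives $\|T\|_{p/2}\le\rho^{4/p}$ for $p\ge4$. Hence
\begin{equation}\label{rate}
h(F)\ge1-\rho^{4/p}>0\qquad(F\subset\ell^p(X),\ p\ge4),
\end{equation}
and $\ell^p(X)$ is not amenable. For $p<4$ the module $\ell^p(X)$ is contained
in $\ell^4(X)$, so it is not amenable either.
\end{proof}

\begin{example}
Let $G$ be a non-amenable group from Corollary 1. Then $\lfin(G)$ is an amenable
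module which is an increasing union of the non-amenable modules $\ell^p(G)$.
\end{example}

\section{The isoperimetric constant of a free group}

Let $G$ be free of rank $k\ge2$, let $S$ consist of a basis and the inverses of
its elements, and put $b=2k-1$. By Remark 2 we may take $\K=\C$. We begin with
a lower bound that uses the tree structure of the Cayley graph.

\begin{proposition}
If $2\le p<\infty$ and $F\subset\ell^p(G)$ is finite-dimensional, then
$$
\sum_{s\in S}\dim(F\cap sF)\le(1+b^{1-2/p})\dim F.
$$
\end{proposition}

\begin{proof}
Fix $\lambda>b^{1-2/p}\ge1$ and put
$$
Q(f)=\sum_{x\in G}\lambda^{-|x|}|f(x)|^2.
$$
This form is positive definite and finite on $\ell^p(G)$. For $p>2$ finiteness
follows from H\"older's inequality, because $\lambda^{p/(p-2)}>b$ and there are
$2kb^{j-1}$ elements of length $j\ge1$. Let $B_s(f)$ be the part of the sum
taken over the reduced words $x$ beginning with $s$. Let $\tau_s$ be the sum of
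the values of $B_s$ on a $Q$-orthonormal basis of $F$; it does not depend on the
basis. As $\sum_sB_s\le Q$, we have
\begin{equation}\label{trace}
\sum_{s\in S}\tau_s\le\dim F.
\end{equation}

Fix $s\in S$ and put $R(f)=B_{s^{-1}}(s^{-1}f)$. This is the sum of
$\lambda^{-|x|-1}|f(x)|^2$ over all $x$ that do not begin with $s$. Hence
$$
Q(f)=B_s(f)+\lambda R(f),\qquad Q(s^{-1}f)=\lambda B_s(f)+R(f).
$$
The forms $B_s$ and $R$ are non-negative and their sum is positive definite. So
$F\cap sF$ has a basis $g_1,\ldots,g_e$ orthogonal for both of them. Put
$u_j=B_s(g_j)$ and $v_j=R(g_j)$. Each of the two systems
$$
\frac{g_j}{\sqrt{u_j+\lambda v_j}}\quad(1\le j\le e),\qquad
\frac{s^{-1}g_j}{\sqrt{\lambda u_j+v_j}}\quad(1\le j\le e)
$$
lies in $F$ and is $Q$-orthonormal. Extending them to orthonormal bases, we get
$$
\tau_s+\tau_{s^{-1}}\ge\sum_{j=1}^e
\Bigl(\frac{u_j}{u_j+\lambda v_j}+\frac{v_j}{\lambda u_j+v_j}\Bigr).
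$$
For non-negative $u,v$, not both zero, we have
$$
\frac u{u+\lambda v}+\frac v{\lambda u+v}-\frac2{1+\lambda}
=\frac{\lambda(\lambda-1)(u-v)^2}{(1+\lambda)(u+\lambda v)(\lambda u+v)}\ge0.
$$
Therefore $\tau_s+\tau_{s^{-1}}\ge2\dim(F\cap sF)/(1+\lambda)$. Sum over
$s\in S$, use \eqref{trace}, and let $\lambda$ decrease to $b^{1-2/p}$.
\end{proof}

For the upper bound we need multiplicative families with a controlled rate of
decay. We construct them at random.

\begin{proposition}
Let $2\le p<\infty$ and $0\le\theta<b^{-2/p}$. Suppose that $P_s$, $s\in S$, are
orthogonal projections of the same rank $r>0$ in $\C^m$, and that
$\Tr(P_sP_t)\le\theta r$ for $s\ne t$. Then $h_p\le1-r/m$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We choose the parameters. Fix
$\theta<\theta_1<\theta_2<b^{-2/p}$ and $0<\eta<1$ such that
$\theta_1^{1-\eta}\le\theta_2$. For an integer $N$ put $H=\C^m\otimes\C^N$. We
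keep the notation $P_s$ for $P_s\otimes I$ and denote its image by $H_s$.

Let $s\ne t$ and let $\xi$ be uniformly distributed on the unit sphere of $H_s$.
The function $\|P_t\xi\|^2$ is $2$-Lipschitz and its mean is at most $\theta$.
By L\'evy's concentration inequality \cite[Ch.~1, 2]{Ld}, the probability that
such a function exceeds its mean by a fixed positive amount is exponentially
small in the dimension of the sphere. So there is $c>0$ such that for all large
$N$
\begin{equation}\label{levy}
{\rm Prob}\bigl(\|P_t\xi\|^2>\theta_1\bigr)\le e^{-cN}.
\end{equation}
Since $b\theta_2^{p/2}<1$, we can fix $L$ such that
\begin{equation}\label{choice}
5^{2m}e^{-c\eta L}<1,\qquad 2k\,b^L\bigl(2\theta_2^{L/2}\bigr)^p<1.
\end{equation}
Free groups are residually finite, so we can also fix a finite quotient $Y$ of
$G$ in which every non-trivial element of length at most $L+1$ remains
non-trivial. Neither $L$ nor $Y$ depends on $N$.

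\medskip\noindent{\bf Step 2.} For each $y\in Y$ and each element $a$ of the
basis choose a unitary isomorphism $u_{y,a}:H_a\to H_{a^{-1}}$, independently
and according to the Haar measure. Put $u_{ay,a^{-1}}=u_{y,a}^{-1}$. On the
space $V=H\otimes\ell^2(Y)$ define
$$
A_s(v\otimes e_y)=u_{y,s}P_sv\otimes e_{sy}\qquad(s\in S),
$$
where $\{e_y\}$ is the standard basis, and extend this to a multiplicative
family. Then $A_{s^{-1}}A_s=P_s\otimes I$, so $\dim V_s/\dim V=r/m$.

Let $g=t_{L+1}\cdots t_1$ be reduced. The operator $A_g$ permutes the summands
$H\otimes e_y$. Its block starting at $y$ is
$$
B_{g,y}=u_{L+1}P_{t_{L+1}}\cdots u_1P_{t_1},\qquad
u_j=u_{t_{j-1}\cdots t_1y,\ t_j},
$$
and $\|A_g\|=\max_y\|B_{g,y}\|$. The points $t_j\cdots t_1y$,
$0\le j\le L+1$, are distinct by the choice of $Y$. Hence
$u_1,\ldots,u_{L+1}$ are independent and Haar distributed.

\medskip\noindent{\bf Step 3.} Fix $g$, $y$, and a unit vector $v\in H$. Put
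$v_j=u_jP_{t_j}\cdots u_1P_{t_1}v$. For $1\le j\le L$ let
$Z_j=\|P_{t_{j+1}}v_j\|^2/\|v_j\|^2$, with $Z_j=0$ if $v_j=0$. Then
$0\le Z_j\le1$, the variable $Z_j$ depends only on $u_1,\ldots,u_j$, and
$$
\|B_{g,y}v\|^2\le Z_1\cdots Z_L.
$$
Given $u_1,\ldots,u_{j-1}$, the vector $v_j$ either is zero or has a uniformly
distributed direction in $H_{t_j^{-1}}$. Since $t_{j+1}\ne t_j^{-1}$, inequality
\eqref{levy} bounds the conditional probability of $Z_j>\theta_1$ by $e^{-cN}$.

If $Z_1\cdots Z_L>\theta_2^L$, then at least $\eta L$ of the $Z_j$ exceed
$\theta_1$. Summing over the possible sets of indices, we obtain
$$
{\rm Prob}\bigl(\|B_{g,y}v\|>\theta_2^{L/2}\bigr)\le2^Le^{-c\eta LN}.
$$

\medskip\noindent{\bf Step 4.} By the usual volume estimate, the unit sphere of
$H$ has a $1/2$-net with at most $5^{2mN}$ points. The norm of an operator is at
most twice the largest norm of the image of a point of this net. Thus
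$$
{\rm Prob}\bigl(\|B_{g,y}\|>2\theta_2^{L/2}\bigr)
\le2^L\bigl(5^{2m}e^{-c\eta L}\bigr)^N.
$$
This tends to zero as $N\to\infty$ by \eqref{choice}, while the number of pairs
$(g,y)$ is fixed. So for large $N$ there is a choice of the $u_{y,a}$ such that
$\|A_g\|\le2\theta_2^{L/2}$ for all the $2kb^L$ elements $g$ of length $L+1$.
By \eqref{choice}, $\sum_{|g|=L+1}\|A_g\|^p<1$, and Lemma 2 completes the proof.
\end{proof}

The best choice in Proposition 3 is a family of projections with a scalar sum.
The following lemma is a special case of the results of Kruglyak, Rabanovich
and Samo\u{\i}lenko \cite{KRS}. We give a direct construction.

\begin{lemma}
Let $\alpha$ be rational and $2\le\alpha<2k-2$. Then in some non-zero
finite-dimensional Hilbert space the operator $\alpha I$ is a sum of $2k$
orthogonal projections.
\end{lemma}

\begin{proof}
Choose an even $m>0$ with $m\alpha\in\Z$ and an orthonormal basis $e_i$,
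$i\in\Z/m$. Let $c_i$ be the fractional part of $i\alpha$. Consider the unit
vectors
$$
\xi_i^{\pm}=\sqrt{\frac{1+c_i}2}\;e_i\pm\sqrt{\frac{1-c_i}2}\;e_{i+1}.
$$
Fixing the sign and the parity of $i$, we get four orthonormal systems. The sum
of the projections onto their spans is diagonal, with the entries
$2+c_i-c_{i-1}$. The difference
$$
\alpha-(2+c_i-c_{i-1})=\lfloor i\alpha\rfloor-\lfloor(i-1)\alpha\rfloor-2
$$
is an integer between $0$ and $2k-4$. Hence the rest of $\alpha I$ is a sum of
$2k-4$ diagonal projections.
\end{proof}

\begin{theorem}
Let $G$ be free of rank $k\ge2$ and $b=2k-1$. For $2\le p<\infty$ we have
$$
\Bigl(1-\frac1{2k}\Bigr)\bigl(1-b^{-2/p}\bigr)\le h_p\le 1-b^{-2/p}.
$$
The left inequality is an equality whenever $b^{1-2/p}\le 2k-3$. For
$1\le p\le2$ we have $h_p=1-1/k$.
\end{theorem}

\begin{proof}
(1) The left-hand side equals $1-(1+b^{1-2/p})/(2k)$, so the lower bound is
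Proposition 2.

(2) Let $0<\theta<b^{-2/p}$ be rational. Choose an orthogonal projection $P$ of
rank $\theta l$ in some space $\C^l$. In the tensor product of $2k$ copies of
$\C^l$ indexed by $S$, let $P_s$ act as $P$ on the factor $s$ and as the
identity on the others. In the notation of Proposition 3 we have $r/m=\theta$
and $\Tr(P_sP_t)=\theta r$ for $s\ne t$. Hence $h_p\le1-\theta$, and the upper
bound follows.

(3) Let $1\le p\le2$. The lower bound for $p=2$ and the inclusion
$\ell^p(G)\subseteq\ell^2(G)$ give $h_p\ge1-1/k$. A finite subtree $Y$ of the
left Cayley graph has $|Y|-1$ edges, so $\sum_s|Y\cap sY|=2(|Y|-1)$. The spaces
of functions supported on large subtrees give the opposite inequality.

(4) It remains to treat the case $p>2$, $b^{1-2/p}\le2k-3$. Take a rational
$\alpha$ with $2\le\alpha<1+b^{1-2/p}$ and the projections from Lemma 6. Label
them by the elements of $S$ in all possible ways and form the direct sum of the
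labelled families. We obtain projections $P_s$ in some $\C^m$ with
$\sum_sP_s=\alpha I$. They have the same rank $r$, and $\Tr(P_sP_t)=\theta r$ for
all $s\ne t$ with a common $\theta$. Taking the trace of the equality
$\sum_sP_s=\alpha I$, and then of its product with $P_t$, we find
$$
\frac rm=\frac\alpha{2k},\qquad\theta=\frac{\alpha-1}b<b^{-2/p}.
$$
By Proposition 3, $h_p\le1-\alpha/(2k)$. Now let $\alpha$ increase to
$1+b^{1-2/p}$.
\end{proof}

\begin{remark}
As $p\to\infty$, we have $1-b^{-2/p}\sim(2\log b)/p$. So the order $1/p$ of the
general bound \eqref{rate} cannot be improved.
\end{remark}

All our examples of almost invariant subspaces for non-amenable groups come
from walls in a Cayley graph. They leave the following problem open.

\medskip
\noindent{\bf Question.} Is there a group $G$ for which $c_0(G)$ is not
amenable? In particular, is this so for $SL_3(\Z)$?

\end{document}
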